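\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\A}{\mathcal A}
\newcommand{\Tor}{\mathrm{Tor}}

\begin{document}

\title{Coherent rings whose fp-injective modules are locally injective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The commutative coherent rings $R$ over which every fp-injective module is locally injective are determined. Their finitely generated modules have finite Goldie dimension, and the other conditions concern the ideals $P$ that are maximal among the non-finitely generated ideals. The ring $R_P$ is noetherian or an almost maximal valuation ring, the integral closure of $R/P$ is a field or a complete discrete valuation ring, and the kernel of the localization at $P$ of a finitely presented module is given by an explicit formula. For each $d\geq1$ such a domain is constructed in which $R_P$ is regular of dimension $d$.
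\end{abstract}
\maketitle

A ring satisfies \textit{condition} (C) if all its fp-injective modules are locally injective. Noetherian rings do, and G. Azumaya asked in \cite{azu} whether there are others. A. Facchini found some: by \cite[Theorem 5]{fac}, a valuation domain satisfies (C) exactly when it is almost maximal and its quotient field is countably generated. F. Couchot \cite{cou} allowed zerodivisors. He proved that a valuation ring with (C) is almost maximal, and that the converse holds if the indecomposable injective modules are countably generated. Locally injective modules over Pr\"ufer domains are studied by L. Salce in \cite{sal}. As far as we know, the structure of the rings with (C) has not been investigated outside the arithmetical case. Here we characterize (C) among all commutative coherent rings. Non-coherent rings are not treated.

The characterization is stated in the first part (Theorem~\ref{T:main}). The next three parts prove that its conditions are necessary. They start from a consequence (E) of (C) which involves only finitely generated modules. We show that (E) forces the localization at each non-finitely generated prime to be noetherian or a valuation ring, that it forces finite Goldie dimension, and that it forces certain residue fields to be complete.

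The fifth and sixth parts prove the converse. We recover (E), and then filter the injective hulls of finitely generated modules by finitely presented ones.

In the last part we show that the answer to Azumaya's question is positive for commutative coherent rings with fewer than $2^{\aleph_0}$ elements. We also construct non-noetherian domains with (C) that are far from being Pr\"ufer.

Throughout, $R$ is a commutative coherent ring with unity. A module $M$ is \textit{fp-injective} if $\mathrm{Ext}^1_R(F,M)=0$ for all finitely presented $F$. It is \textit{locally injective} if each homomorphism from a finitely generated module $A$ to $M$ extends to every overmodule of $A$. We write $E(M)$ for the injective hull of $M$, $M[J]$ for the submodule annihilated by $J$, and $\kappa(\p)$ for the residue field at a prime $\p$. The zerodivisors on an indecomposable injective module $E$ form a prime ideal $E_{\#}$, and $E$ is a module over $R_{E_{\#}}$.

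A module is \textit{locally coherent} if its finitely generated submodules are finitely presented. A homomorphism from a finitely generated module to such a module has a finitely generated kernel. A module is \textit{filtered} if it is the union of a continuous well-ordered chain which starts at $0$ and has finitely presented factors. Filtered modules are locally coherent, and the converse holds for countably generated modules.

An ideal $P$ which is maximal among the non-finitely generated ideals is called a \textit{Cohen prime}. It is prime, and $R/P$ is noetherian. Every non-finitely generated ideal lies in a Cohen prime. So, if $M_P=0$ for all Cohen primes $P$, then the finitely generated subquotients of $M$ are noetherian and finitely presented, and $M$ is filtered.

A \textit{valuation ring} is a ring whose ideals form a chain; it may have zerodivisors. Its finitely presented modules are direct sums of cyclic modules \cite{war}. It is \textit{almost maximal} if its proper quotients are linearly compact. By \cite[Theorem]{gil} this holds if and only if the injective hull of its residue field is uniserial. In that case all its indecomposable injective modules are uniserial, its finitely generated modules are direct sums of cyclic modules, and its quotients by nonzero primes are henselian. We abbreviate ``discrete valuation ring'' to DVR, and we use F. K. Schmidt's argument in the following form:
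\begin{quote}
(S) If $V$ is a nontrivial henselian valuation ring of a field $L$ and $O$ is a DVR of $L$, then $V\subseteq O$.
\end{quote}
Indeed, otherwise $V$ and $O$ are independent. Then some uniformizer of $O$ is congruent to $1$ modulo the maximal ideal of $V$, so it is an $n$-th power for each $n$ invertible in $V$, which is absurd. For the theorems of Krull--Akizuki and Mori--Nagata and for complete local rings we refer to \cite{nag}.

\section{The characterization}

When a prime ideal $P$ is fixed we put $S=R\setminus P$, $T=R_P$ and $K=\kappa(P)$, and we often omit the index $P$. A module is \textit{bounded} if it is annihilated by an element of $S$. Let $t_P(M)$ be the kernel of $M\to M_P$.

Let $\A_P$ be the quotient of the category of $R$-modules by the Serre subcategory of bounded modules. Its groups of morphisms are the $\mathrm{Hom}_R(M,N)_P$, and we write $\approx$ for isomorphism in $\A_P$. Thus $M\approx N$ means that some homomorphism $M\to N$ has bounded kernel and cokernel. Each finitely presented $T$-module $X$ has the form $C_P$ with $C$ finitely presented over $R$, and $C$ is unique up to $\approx$. So $t(X)=t_P(C)$ defines a $T$-linear left exact functor from finitely presented $T$-modules to $\A_P$.

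Suppose that $T$ is noetherian or a valuation ring, and let $X$ be a finitely presented $T$-module. We denote by $\sigma(X)$ the number of summands $E$ with $E_{\#}=PT$ in a decomposition of $E(X)$ into indecomposable modules. If $T$ is a non-noetherian valuation domain, $\rho(X)$ is the rank of $X$; otherwise $\rho(X)=0$. We put $\sigma_P(C)=\sigma(C_P)$ and $\rho_P(C)=\rho(C_P)$. If $T$ is noetherian, $\sigma(X)$ is the dimension of the socle of $X$. If not, $\sigma(X)+\rho(X)$ is the number of cyclic summands of $X$. In both cases
\begin{equation}\label{E:U}
X\supseteq U^{\sigma(X)}\oplus T^{\rho(X)},
\end{equation}
where $U=K$ if $T$ is noetherian, and $U=T/cT$ for a suitable $0\ne c\in PT$ if not. Indeed, in a valuation ring $T/cT$ embeds in $T/cdT$ when $cd\ne0$, and if $T$ is not a domain then by coherence it contains a module $T/cT$ of this kind.

\begin{theorem}\label{T:main}
A commutative coherent ring $R$ satisfies {\rm (C)} if and only if the following conditions hold.
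\begin{enumerate}
\item Every finitely generated module has finite Goldie dimension.
\item Each maximal ideal contains at most countably many Cohen primes.
\item For each Cohen prime $P$, with $W$ the integral closure of $R/P$ in $K$:
\begin{enumerate}
\item $R_P$ is noetherian, or it is an almost maximal valuation ring whose indecomposable injective modules are countably generated;
\item $W=K$, or $W$ is a complete DVR;
\item $t_P(C)\approx(K/W)^{\sigma_P(C)}$ if $C$ is finitely presented and $\rho_P(C)=0$;
\item $t_P(R/I)$ is bounded for each ideal $I$ such that $IR_P$ is not finitely generated;
\item if $R_P$ is a non-noetherian valuation domain with quotient field $Q$, then either $t_P(R)$ is bounded, or it is a simple object of $\A_P$ whose endomorphisms are the multiplications by the elements of $Q$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We say that $P$ is of \textit{noetherian type} if $R_P$ is noetherian, and of \textit{valuation type} otherwise. Conditions (d) and (e) concern only the valuation type. If $R$ is reduced, (e) follows from (1), because $R$ then has finitely many minimal primes and $t_P(R)$ is bounded. By additivity, (c) gives for every finitely presented $C$
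\begin{equation}\label{E:t}
t_P(C)\approx(K/W)^{\sigma_P(C)}\oplus t_P(R)^{\rho_P(C)}.
\end{equation}

The proof occupies Sections 2 to 6. We begin with a consequence of standard approximation theory.

\begin{proposition}\label{P:fil}
\begin{enumerate}
\item If $E(A)/A$ is filtered for each finitely generated $A$, then $R$ satisfies {\rm (C)}.
\item Let $R$ satisfy {\rm (C)} and let $A$ be finitely generated. Then $E(A)/A$ is locally coherent. Moreover $E(A)$ is the union of a family $\mathcal H$ of countably generated submodules, closed under countable sums, such that $E(A)/X$ is locally coherent for each $X\in\mathcal H$.
\end{enumerate}
\end{proposition}
\textbf{Proof.} (1) By Eklof's lemma \cite[Lemma 6.2]{got}, $\mathrm{Ext}^1_R(E(A)/A,M)=0$ if $M$ is fp-injective. So each map $A\to M$ extends to $E(A)$, and hence to any overmodule of $A$.

(2) By \cite[Theorem 6.11]{got}, $A$ embeds in an fp-injective module $M$ such that $N=M/A$ is filtered. By (C), $E(A)/A$ is the image of an idempotent endomorphism $e$ of $N$. By Hill's lemma \cite[Theorem 7.10]{got}, $N$ has a family of submodules $H$, closed under sums and with each $N/H$ filtered, whose finitely generated members cover $N$. Each element of $N$ therefore lies in a countably generated member $H$ with $eH\subseteq H$. For such $H$, the module $eN/eH$ is a summand of $N/H$. Let $\mathcal H$ consist of the preimages in $E(A)$ of these modules $eH$. \qed

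\bigskip
So (C) implies the following condition:
\begin{quote}
(E) If $A\subseteq B$ is an essential extension of finitely generated modules, then $B/A$ is finitely presented.
\end{quote}

\begin{lemma}\label{L:E}
Let $R$ satisfy {\rm (E)} and let $B$ be finitely generated.
\begin{enumerate}
\item Every localization of $R$ satisfies {\rm (E)}.
\item The essentially closed submodules of $B$ are finitely generated. So each submodule of $B$ is essential in a finitely generated one.
\item If $Y\subseteq B$ and $s$ is regular on $B/Y$, then $B/(Y+sB)$ is finitely presented and $Y/sY$ is finitely generated.
\item If $P$ is prime and $B_P$ is uniform, any two unbounded submodules of $B$ have an unbounded intersection.
\end{enumerate}
\end{lemma}
\textbf{Proof.} (1) In an essential extension of finitely generated modules over the localization, choose finitely generated $R$-submodules $A\subseteq B$ which span the two terms. Then $A$ is essential in $B$.

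(2) Let $Y$ be closed. Write $E(B)=E_1\oplus E_2$ with $Y=B\cap E_1$, and let $B_i$ be the projection of $B$ in $E_i$. Then $B_1/Y\simeq(B_1\oplus B_2)/B$ is finitely presented.

(3) The submodule $s(B/Y)$ is essential in $B/Y$, and $Y/sY\simeq(Y+sB)/sB$.

(4) If the intersection is bounded, we factor it out and assume that it is zero. By (2) the two submodules lie in independent finitely generated submodules. These are unbounded, so their localizations are nonzero, a contradiction. \qed

\bigskip
Following \cite{and}, a module $Y$ is \textit{$P$-finite} if $sY$ lies in a finitely generated submodule of $Y$ for some $s\in S$. A finitely generated module is \textit{$P$-presented} if it is isomorphic in $\A_P$ to a finitely presented module. If $F$ is finitely presented and $Y\subseteq F$, then $F/Y$ is $P$-presented if and only if $Y$ is $P$-finite. Indeed, given a map $F/Y\to C$ with bounded kernel and $C$ finitely presented, the kernel of $F\to C$ is finitely generated and is bounded modulo $Y$. The converse is clear.

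\section{Localization at a Cohen prime}

In Sections 2, 3 and 4 we assume that $R$ satisfies (E).

\begin{lemma}\label{L:val}
Let $R$ be local with maximal ideal $\m$. If $\m$ is principal or is not finitely generated, then $R$ is an almost maximal valuation ring.
\end{lemma}
\textbf{Proof.} Let $a,b\in R$ with $a\notin Rb$, and let $I$ be maximal among the ideals that contain $b$ but not $a$. Then $(I+Ra)/I$ is simple and essential in $R/I$, so $I+Ra$ is finitely generated. Hence $I=I_0+\m a$, where $I_0$ is finitely generated and contains $b$. It follows that
\begin{equation}\label{E:waist}
r\in Ra+I_0\quad\text{or}\quad a\in Rr+I_0\qquad\text{for each }r\in R.
\end{equation}

Suppose that $\m$ is not finitely generated. We first show that each finitely generated proper ideal $J'$ lies in a principal proper ideal. Apply the above with $0\ne a\in\m$ and $b=0$, and put $J=(I_0:a)+Ra$. Let $u\notin J$ and $v\in R$. By \eqref{E:waist}, $a\equiv uu'$ modulo $I_0$ for some $u'$. By \eqref{E:waist} applied to $u'v$, there is $r$ such that $I_0$ contains $u'(v-ru)$ or $u'(u-rv)$. Then $v-ru$ or $u-rv$ belongs to $(I_0:a)$. So $R/J$ is a valuation ring. Moreover $\m=\m^2$: otherwise $R$ has a uniserial quotient of length two, and $R/\m$ is finitely presented by (E). Hence $J+J'\subseteq(J+Rt)^2$ for some $t\in\m$. By Nakayama's lemma $J\subseteq Rt$, whence $J'\subseteq Rt$.

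We return to arbitrary $a$ and $b$. If $\m$ is not finitely generated, choose $t\in\m$ such that $Rt$ properly contains $(I_0:a)$. If $\m=Rt$, take $I_0=I$. In both cases each element of $I_0$ can be written $tr$, and then $r\in Ra+I_0$. In the first case this follows from \eqref{E:waist}, since $ta\notin I_0$. In the second case $r\in(I:\m)=I+Ra$. Thus $I_0\subseteq t(Ra+I_0)$, and $b\in I_0\subseteq Ra$ by Nakayama's lemma. So $R$ is a valuation ring.

By (E), any two cyclic submodules of $E(R/\m)$ have a finitely generated intersection. In a uniform module over a valuation ring, two such submodules are comparable \cite[Lemma 2.6]{cou}. So $E(R/\m)$ is uniserial. \qed

\begin{lemma}\label{L:two}
Let $P$ be a prime which is not $P$-finite, and let $D=R/P$. If $PT$ is finitely generated but not principal, then $K/D$ contains two unbounded submodules whose intersection is bounded.
\end{lemma}
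\textbf{Proof.} Let $H\supseteq K$ be the injective hull of the $T$-module $K$. The socle of $H/K$ is dual to $PT/P^2T$, so it contains the independent images of two elements $y_1,y_2\in H$. Let $C_i$ be the submodule of $H/D$ generated by $y_i$. By (E), $H/D$ is locally coherent. So $C_i\simeq R/J_i$ with $J_i$ finitely generated and $J_iT=PT$, and $t(C_i)=P/J_i$ is unbounded. Also $C_1\cap C_2$ is finitely generated and vanishes at $P$, so it is bounded. Finally $t(H/D)=K/D$. \qed

\begin{proposition}\label{P:loc}
If $R$ is local and $P$ is a Cohen prime, then $T$ is noetherian or a valuation ring.
\end{proposition}
\textbf{Proof.} By Lemma~\ref{L:val} we may assume that $PT$ is finitely generated and not principal. So there is a nonunit $x\notin P$. For each prime $\p\subseteq P$, Lemma~\ref{L:E}(3) gives a finitely generated ideal $J$ with $\p=J+x\p$. If $s\notin\p$, then $\p/(J+s\p)$ is finitely generated and divisible by $x$. Hence
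\begin{equation}\label{E:core}
\p=J+s\p\qquad\text{for all }s\notin\p.
\end{equation}
Taking $\p=P$, we see that $P$ is not $P$-finite.

Suppose that $T$ is not noetherian, and choose $\p\subset P$ such that $\p T$ is not finitely generated. By \eqref{E:core}, $\p$ maps onto $\p T/JT$, and each ideal of $T$ containing $J$ is comparable with $\p T$. Choose $u\in\p T\setminus JT$ and $a\in\p T\setminus(JT+Tu)$. Let $I$ be maximal among the ideals of $T$ that contain $JT+Tu$ but not $a$. Then $I\subset\p T$. By (E), $I+Ta$ is finitely generated, and so is $I$, because $I\cap Ta=PTa$. As $I\ne JT$, there is a $T$-linear surjection $I\to K$ which vanishes on $JT$. Let $I'$ be the preimage of $D=R/P$ under it.

The image $B$ of $R$ in $T/I'$ contains $I/I'\simeq K/D$, and $B_P=T/I$ is uniform. So Lemma~\ref{L:E}(4) contradicts Lemma~\ref{L:two}. \qed

\section{Finite Goldie dimension}

The diagonal argument in the next proof is modelled on that of Osofsky and Smith \cite{oso}.

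\begin{lemma}\label{L:min}
Every ideal has finitely many minimal primes.
\end{lemma}
\textbf{Proof.} Otherwise some reduced quotient of $R$ has infinite Goldie dimension. So there are primes $\p_n$ and elements $a_n$ $(n\in\mathbb N)$ such that $a_m\in\p_n$ exactly when $m\ne n$. Let $R'=R/\bigcap_n\p_n$. Call \textit{support} of a subset of $R'$ the set of $n$ for which it is not contained in $\p_n$. The elements of finite support form an ideal $U$, and $R'/U$ is reduced. Annihilator ideals of a reduced ring are essentially closed. So those of $R'$ and of $R'/U$ are finitely generated, by Lemma~\ref{L:E}(2).

For $X\subseteq\mathbb N$, the annihilator $A_X$ of $\{a_n\mid n\notin X\}$ in $R'$ has support $X$. Partition $\mathbb N$ into infinite sets $X_0,X_1,\dots$. Let $L$ be a finitely generated ideal of $R'$ whose image in $R'/U$ is the double annihilator of $\sum_iA_{X_i}$. Since $A_{X_i}$ is finitely generated and lies in $L+U$, the support of $L$ contains some $n_i\in X_i$. Put $Y=\{n_i\mid i\in\mathbb N\}$. Then $A_YA_{X_i}\subseteq U$ for all $i$, whence $A_YL\subseteq U$. But $A_YL$ is finitely generated and its support $Y$ is infinite, a contradiction. \qed

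\begin{theorem}\label{T:qfd}
Every finitely generated module has finite Goldie dimension.
\end{theorem}
\textbf{Proof.} First assume that the statement holds over $R_P$ for every Cohen prime $P$. Suppose that a finitely generated module $B$ contains an infinite direct sum. Split this sum into infinitely many infinite parts. By Lemma~\ref{L:E}(2) we get independent finitely generated non-noetherian submodules $B_i$ $(i\in\mathbb N)$. Choose a Cohen prime $P_i$ in the support of $B_i$, and put $\p(X)=\bigcap_{i\in X}P_i$ for $X\subseteq\mathbb N$.

Each infinite $X$ has an infinite subset $X'$ such that $\p(X')$ is prime. Indeed, let $\q_1,\dots,\q_r$ be the minimal primes of $\p(X)$, and let $X_k=\{i\in X\mid\q_k\subseteq P_i\}$. These sets cover $X$. So $\q_k$ contains some $\p(X_l)$, which forces $l=k$ and $\p(X_k)=\q_k$. Now split $X'$ into two infinite parts. One of them, say $Y_0$, satisfies $\p(Y_0)=\p(X')$. We repeat the process with the other part.

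We obtain disjoint sets $Y_0,Y_1,\dots$ with $\p(Y_0)\subseteq\p(Y_1)\subseteq\cdots$. The union of this chain is one of its terms or is not finitely generated. In either case it lies in a Cohen prime $P$. Choose a finitely generated essential extension in $B$ of each $\bigoplus_{i\in Y_j}B_i$. These extensions are independent, and their annihilators lie in $P$. So $B_P$ has infinite Goldie dimension, a contradiction.

The statement holds over noetherian rings and over valuation rings. By Proposition~\ref{P:loc} and the above it holds over each $R_\m$ with $\m$ maximal. Hence it holds over each $R_P$, and therefore over $R$. \qed

\bigskip
By a theorem of Camillo \cite{cam}, it follows that each submodule $Y$ of a finitely generated module $B$ has a finitely generated submodule $Y_0$ such that $Y/Y_0$ has no maximal submodule. Then Lemma~\ref{L:E}(3) gives
\begin{equation}\label{E:div}
Y=Y_0+sY\qquad\text{whenever $s$ is regular on }B/Y.
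\end{equation}
In particular each prime $\p$ contains a finitely generated ideal $J$ such that $\p/J$ has no maximal submodule, and \eqref{E:core} holds for $J$. We call $J$ a \textit{core} of $\p$. A finitely generated ideal between $J$ and $\p$ is again a core.

\begin{corollary}\label{C:dich}
If $P$ is a Cohen prime, then $P$ is not $P$-finite, and $T$ is noetherian or an almost maximal valuation ring.
\end{corollary}
\textbf{Proof.} Let $J$ be a core of $P$. The first assertion follows from \eqref{E:core}. Choose a maximal ideal $\m$ with $(P/J)_\m\ne0$. This module is not finitely generated, since $P/J$ has no maximal submodule. So $PR_\m$ is a Cohen prime of $R_\m$, and Proposition~\ref{P:loc} applies. The maximal ideal of a valuation ring is principal or not finitely generated, so Lemma~\ref{L:val} gives almost maximality. \qed

\section{The torsion at a Cohen prime}

In the first two lemmas $P$ is a fixed Cohen prime.

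\begin{lemma}\label{L:simple}
Let $B$ be finitely generated with $B_P$ uniform.
\begin{enumerate}
\item If $A\subseteq B$ and $A_P\ne0$, then $t(B)/t(A)$ is bounded.
\item If $t(B)$ is unbounded, then $B$ is $P$-presented.
\item If $B$ is finitely presented, then $t(B)$ is zero or simple in $\A_P$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} (1) Apply Lemma~\ref{L:E}(4) to the submodules $A/t(A)$ and $t(B)/t(A)$ of $B/t(A)$.

(2) By Theorem~\ref{T:qfd} there are submodules $N_1,\dots,N_r$ with zero intersection such that each $B/N_j$ is uniform. By Lemma~\ref{L:E}(4) some $N_j$ is bounded. So we may assume that $B$ is uniform. If $0\ne a\in t(B)$, then $B\approx B/Ra$, and $B/Ra$ is finitely presented.

(3) Let $Y\subseteq t(B)$. If $t(B)/Y=t(B/Y)$ is unbounded, then $Y$ is $P$-finite by (2). Being $S$-torsion, $Y$ is then bounded. \qed

\begin{lemma}\label{L:comp}
Let $X$ and $\p$ be as in one of the following cases:
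\begin{itemize}
\item[(i)] $X=T/\p T$, where $\p\subseteq P$ is prime and $\p T$ is finitely generated;
\item[(ii)] $P$ is of valuation type, $X=T/cT$ with $0\ne c\in PT$, and $\p=P$.
\end{itemize}
Suppose that $t(X)$ is unbounded. Then it is simple in $\A_P$, its endomorphisms are the multiplications by the elements of $\kappa(\p)$, and one of the following holds.
\begin{itemize}
\item[$(\alpha)$] For some finitely generated maximal ideal $\m\not\subseteq P$, the $\m$-adic completion $\widehat R$ has a one-dimensional quotient domain $O$ with $R/\p\subseteq O\subset\kappa(\p)$. The integral closure $W$ of $O$ is a complete DVR, finite over $O$, and $t(X)\approx\kappa(\p)/W$.
\item[$(\beta)$] $\p\ne P$, and there is a Cohen prime $P'\supset\p$ of valuation type such that $\p R_{P'}\ne0$ and no prime properly containing $\p$ lies in $P\cap P'$.
\end{itemize}
\end{lemma}
\textbf{Proof.} Write $X=C_P$ with $C=R/J$ finitely presented. By \eqref{E:div} we can enlarge $J$ so that $\Gamma=t(C)$ is divisible by each element outside $\p$. By Lemma~\ref{L:simple}, $\Gamma$ is simple in $\A_P$. So the elements outside $\p$ act on it as automorphisms. Each $d\in\p$ annihilates a nonzero submodule of $X$. By Lemma~\ref{L:simple}(1), $d\Gamma$ is bounded, and hence zero by divisibility.

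Let $h\in\mathrm{End}_R(\Gamma)$, and extend it to $h:C\to E(C)$. Since $E(C)/C$ is locally coherent, $Y=h^{-1}(C)$ is finitely generated. It contains $\Gamma$, and $h$ induces a map $Y_P\to X$. In case (i) this map is the multiplication by an element of $\kappa(\p)$. In case (ii) it is the multiplication by an element of $T$, because the ring $T/cT$ is self fp-injective \cite[Theorems 2.3 and 2.4]{cou}. Applying $t$, we conclude that $\mathrm{End}_R(\Gamma)_P=\kappa(\p)$.

Suppose first that the finitely generated submodules of $\Gamma$ are noetherian. This is so if $\p=P$. Every proper submodule of $\Gamma$ has a divisible quotient, so it is bounded. It then lies in some $C[s]$ with $s\in S$, and is noetherian. Choose a nonzero quotient $\Gamma'$ of $\Gamma$ with simple essential socle $R/\m$. Then $\Gamma'\approx\Gamma$ and $\m\not\subseteq P$. The ideal $\m$ is finitely generated, since $R/\m$ is a quotient of a noetherian submodule of $C$. So $\widehat R$ is noetherian.

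The proper submodules of $\Gamma'$ have finite length, but $\Gamma'$ does not. Its Matlis dual is therefore a quotient $O$ of $\widehat R$ of infinite length whose proper quotients have finite length. Thus $O$ is a one-dimensional complete local domain, and $\mathrm{End}_R(\Gamma')=O$. The elements of $S$ are nonzero in $O$, so $O\subseteq O_P=\kappa(\p)$. The integral closure $W$ of $O$ is a complete DVR, and $W/O$ has finite length. The Matlis dual of $W$ is $\kappa(\p)/W$. Hence $\kappa(\p)/W\approx\Gamma'$, and $(\alpha)$ holds.

Otherwise we are in case (i) with $\p\ne P$, and $\Gamma_{P'}\ne0$ for some Cohen prime $P'\supset\p$. The ideal $\Gamma_{P'}=\p R_{P'}/JR_{P'}$ is divisible by an element of $P'$, so it is not finitely generated. Hence $P'$ is of valuation type and $\p R_{P'}\ne0$. Let $\p'$ be a prime with $\p\subsetneq\p'\subseteq P'$. Take $y\in\p'\setminus\p$ and $\gamma\in\Gamma_{P'}$ with $y\gamma\ne0$. Each element outside $\p'$ divides $y$ in $R_{P'}$, so it does not annihilate $\gamma$. Thus $\Gamma_{\p'}\ne0$. As $\Gamma_P=0$, we get $\p'\not\subseteq P$, and $(\beta)$ holds. \qed

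\begin{theorem}\label{T:nec}
Every Cohen prime $P$ satisfies conditions {\rm (b)} to {\rm (e)} of Theorem~\ref{T:main}.
\end{theorem}
\textbf{Proof.} Condition (d) follows from Lemma~\ref{L:simple}(2), and (e) from Lemma~\ref{L:comp} with $X=T$.

Choose a core $J$ of $P$ such that $JT=PT$ in the noetherian type and $JT\ne0$ in the valuation type. Put $C=R/J$. If $P$ is maximal, $t(C)$ is bounded, since $(\alpha)$ and $(\beta)$ are impossible.

Suppose that $P$ lies properly in a maximal ideal $\m$. We claim that $t(C)$ is unbounded. If not, it is zero, because it is divisible by $S$. Then $P/J=PT/JT$. In the noetherian type this gives $P=J$, which is false. In the valuation type, take $d\in P\setminus J$. Then $C[d]$ is a nonzero $T$-submodule of $P/J$ which is finitely generated over $R$. It is divisible by an element $x\in\m\setminus P$, so it is annihilated by some $1-rx\in S$, a contradiction.

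So $(\alpha)$ holds and $t(C)\approx K/W$, where $W$ is a complete DVR of $K$. By (S), $W$ is the only DVR of $K$. The integral closure of $R/P$ is a Krull domain by the Mori--Nagata theorem, so it equals $W$. This proves (b), and (c) for this module $C$.

In the valuation type, (c) follows in general from \eqref{E:U} and Lemma~\ref{L:simple}(1). Let $T$ be noetherian. We show that $t(T/\p T)$ is bounded for each prime $\p\subsetneq P$. Let $V$ be a DVR of $\kappa(\p)$ containing $T/\p T$, and suppose that Lemma~\ref{L:comp} applies. In case $(\alpha)$, (S) shows that $V$ is the complete DVR given there. But an element of $\m\setminus P$ is a unit in the former and not in the latter. In case $(\beta)$, the ring $R_{P'}/\p R_{P'}$ is henselian, so it lies in $V$ by (S). The centre of $V$ on $R$ then properly contains $\p$ and lies in $P\cap P'$. Both cases are impossible.

Finally, for a finitely generated $T$-module $X$ there are inclusions $\bigoplus_jT/\p_jT\subseteq X\subseteq\bigoplus_jX_j$, where $X_j$ is a finitely generated essential extension of $T/\p_jT$. By Lemma~\ref{L:simple}(1), $t(X)\approx\bigoplus_jt(T/\p_jT)$, and (c) follows. \qed

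\bigskip
By (b), a Cohen prime $P$ lies in a unique maximal ideal, which we denote by $\m(P)$.

\begin{corollary}\label{C:chain}
Let $P$ be a Cohen prime and let $\p\subseteq P$ be prime.
\begin{enumerate}
\item If $P$ is of noetherian type and $\p\ne P$, then $\p$ is finitely generated.
\item If $P$ is of valuation type and $R_\p$ is not a field, then each prime containing $\p$ is comparable with $P$.
\end{enumerate}
\end{corollary}
\textbf{Proof.} (1) Take a core $J$ of $\p$ with $JT=\p T$. Then $\p/J=t(R/J)$ is divisible by $S$, and it is bounded by (c). So it is zero.

(2) We first show that no other Cohen prime $P'$ of valuation type contains $\p$. If one does, we may assume that $\p$ is the largest prime in $P\cap P'$. Put $T'=R_{P'}$, so that $T'_S=R_\p$. Choose $c\in\p$ nonzero in $R_\p$, $y\in P\setminus P'$ and $u\in P'\setminus P$. By (c), $t_P(R/Rc)$ is annihilated by $sy$ for some $s\in S$. Since $syu\notin\p$, we have $c=syuc'$ in $T'$. The class of $c'$ in $T'/cT'$ is $S$-torsion, so it is annihilated by $sy$. Thus $syc'\in u\,syc'T'$. This gives $syc'=0$, and so $c=0$ in $T'$, a contradiction.

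Now let $\q\supseteq\p$ be a prime incomparable with $P$. We may assume that $\p$ is the largest prime in $P\cap\q$. Then $\p T$ is a nonzero nonmaximal prime of $T$, so $\p$ is not finitely generated. By (1) and the above, $P$ is the only Cohen prime containing $\p$. So the primes $\p'$ with $\p\subsetneq\p'\subseteq\q$ are finitely generated, and $(R/\p)_\q$ is noetherian. It lies in a DVR $V$ of $\kappa(\p)$, and $V$ contains $T/\p T$ by (S). The centre of $V$ on $R$ contradicts the choice of $\p$. \qed

\begin{lemma}\label{L:fin}
If $C$ is finitely presented, then $\sigma_P(C)>0$ for only finitely many Cohen primes $P$.
\end{lemma}
\textbf{Proof.} Let $J_P$ be a core of $P$. By \eqref{E:core}, no other Cohen prime contains $J_P$. If $\sigma_P(C)>0$, there is $x_P\in C[J_P]$ which is nonzero at $P$. It vanishes at every other Cohen prime. Suppose that there are infinitely many such $P$, and let $Y=\sum_PRx_P$. For each finitely generated $Y_0\subseteq Y$ there is $P$ such that $Y/Y_0$ maps onto the nonzero cyclic module $Y/\sum_{P'\ne P}Rx_{P'}$. This contradicts Camillo's theorem. \qed

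\bigskip
\textbf{Proof of Theorem~\ref{T:main}: necessity.} Let $R$ satisfy (C). By Theorem~\ref{T:qfd}, Corollary~\ref{C:dich} and Theorem~\ref{T:nec}, only the two countability conditions remain. We use the family $\mathcal H$ of Proposition~\ref{P:fil}. Observe that $X\cap B$ is finitely generated if $X\in\mathcal H$ and $B$ is finitely generated.

Let $P$ be of valuation type and let $E$ be an indecomposable injective $T$-module. It is uniserial over $T$, and over $R$ it is the injective hull of a cyclic module. Suppose that it is not countably generated over $T$. There are $X_0\subseteq X_1\subseteq\cdots$ in $\mathcal H$ whose localizations at $P$ increase strictly. Their union $X$ belongs to $\mathcal H$, and $X_P\subseteq Ty$ for some $y\in E$. Then $X_P=(X\cap Ry)_P$ is finitely generated, a contradiction.

Let $\m$ be a maximal ideal which properly contains a Cohen prime. It is finitely generated, so $E=E(R/\m)$ is locally coherent. The submodule $E_0=\bigcup_nE[\m^n]$ is countably generated, so it lies in some $X\in\mathcal H$. Let $P\subset\m$ be a Cohen prime. By the proofs of Lemma~\ref{L:comp} and Theorem~\ref{T:nec}, there are a finitely presented $C$ with $t_P(C)\approx K/W$ and a map $t_P(C)\to E_0$ with bounded kernel. Extend this map to $C$, and let $B\subseteq E$ be the image. Then $K/W$ is a subobject of $t_P(X\cap B)$. Now $P$ annihilates $K/W$, but it does not annihilate the simple object of (e). So $\sigma_P(X\cap B)>0$ by \eqref{E:t}. Since $X$ is the union of a sequence of finitely presented modules, Lemma~\ref{L:fin} gives condition (2). \qed

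\section{From the Cohen primes to condition (E)}

The next lemma holds for every coherent ring.

\begin{lemma}\label{L:cohen}
A submodule $Y$ of a finitely presented module $F$ is finitely generated if it is $P$-finite for every Cohen prime $P$.
\end{lemma}
\textbf{Proof.} The elements $r$ such that $rY$ lies in a finitely generated submodule of $Y$ form an ideal $I$ which is contained in no Cohen prime. So $I$ is finitely generated and $R/I$ is noetherian. Choose a finitely generated $Y_0$ with $IY\subseteq Y_0\subseteq Y$. Then $Y/Y_0$ lies in $(F/Y_0)[I]$, which is a finitely generated $R/I$-module. \qed

\begin{proposition}\label{P:suf}
Conditions {\rm (1)} and {\rm (3)} of Theorem~\ref{T:main} imply {\rm (E)}.
\end{proposition}
\textbf{Proof.} By (1), an essential extension $A\subseteq B$ of finitely generated modules fits into inclusions $\bigoplus_iA_i\subseteq A\subseteq B\subseteq\bigoplus_iB_i$, where the $0\ne A_i\subseteq B_i$ are finitely many finitely generated uniform modules. So we may assume that $B$ is uniform and $A\ne0$. By Lemma~\ref{L:cohen} it suffices to show that $B/A$ is $P$-presented for each Cohen prime $P$. We may assume that $B_P\ne0$.

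If $W\ne K$, then $K/W$ is simple in $\A_P$ with endomorphism ring $K$. Indeed, $D=R/P$ is then local of dimension one. By the Krull--Akizuki theorem and the completeness of $W$, the ring $W$ is finite over the image $O$ of $\widehat D$ in $W$. The module $K/W$ is the Matlis dual of $W$, and $W$ has rank one over $O$. So the proper submodules of $K/W$ have finite length, and $\mathrm{End}_R(K/W)=W$.

Let $C$ be finitely presented. By \eqref{E:t}, $t(C)$ is semisimple, and its length depends only on $\sigma(C)$ and $\rho(C)$. So the inclusion \eqref{E:U} induces an isomorphism under $t$. The object $K/W$ is not isomorphic to the simple object of (e), since $P$ annihilates only the first. Hence a simple subobject of $t(C)$ is given by a nonzero vector of $K^{\sigma(C)}$ or of $Q^{\rho(C)}$. We can lift it, after scaling, to a vector over $T$, and this gives an embedding of $U$ or of $T$ in $C_P$. Therefore:
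\begin{quote}
$(*)$ each simple subobject of $t(C)$ is $t(C')$ for some finitely generated $C'\subseteq C$ with $C'_P\ne0$.
\end{quote}

\textit{Case 1: $t(B)=0$ and $B_P$ is finitely presented.} Then $B=C/t(C)$ with $C$ finitely presented. Let $A'\subseteq C$ be finitely generated with image $A$. As $A'_P$ is essential in $C_P$, the objects $t(A')$ and $t(C)$ have the same length. So $t(C)/t(A')$ is bounded, and $B/A\approx C/A'$.

\textit{Case 2: $t(B)=0$ and $B_P$ is not finitely presented.} Then $P$ is of valuation type and the uniform module $B_P$ is cyclic, generated by some $b\in B$. Put $I=(0:b)$ and choose $r$ with $0\ne rb\in A$. We have $IT\subseteq rT$. So $(I\cap Rr)T=IT$, and this ideal is not finitely generated. By (d), $I/(I\cap Rr)$ is bounded. Hence $I+Rr$ is $P$-finite. So $B/Rrb\approx R/(I+Rr)$ is $P$-presented, and $B/A$ is too.

\textit{Case 3: $t(B)\ne0$.} If $B'\subseteq B$ and $B'_P\ne0$, then $t(B')$ is unbounded. Otherwise, for some $s\in S$, the nonzero module $sB'$ would meet $t(B)$ trivially. By (d), the cyclic submodules of $B_P$ are finitely presented. By (a), so is $B_P$. Write $B=C/Y$ with $C$ finitely presented and $Y\subseteq t(C)$. If $Y$ is unbounded, it contains a subobject $t(C')$ as in $(*)$. The image $B'$ of $C'$ in $B$ then has $B'_P\ne0$ and $t(B')$ bounded, which is impossible. So $B\approx C$, and $B/A$ is $P$-presented. \qed

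\section{Filtrations of injective modules}

In this section $R$ satisfies conditions (1), (2) and (3) of Theorem~\ref{T:main}. By Proposition~\ref{P:suf}, the results of Sections 2 to 4 are available.

\begin{lemma}\label{L:tors}
Let $F$ be finitely presented, $\Sigma$ a multiplicative set, and $Y$ the $\Sigma$-torsion submodule of $F$. Then $Y$ is finitely generated if each Cohen prime $P$ satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $(F_P)_\Sigma=0$;
\item[(ii)] $P$ is of noetherian type and $\Sigma\cap P\ne\emptyset$;
\item[(iii)] $\Sigma\cap P=\emptyset$, $\rho_P(F)=0$, and $R/\m(P)$ does not embed in $Y$.
\end{itemize}
\end{lemma}
\textbf{Proof.} By Lemma~\ref{L:cohen} it is enough to show that $Y$ is $P$-finite. In case (i), $sF\subseteq Y$ for some $s\in S$. In case (ii), choose a finitely generated $Y_0\subseteq Y$ with $(Y_0)_P=Y_P$. An element of $P$ is regular on $(F/Y_0)_P$, so $t(F/Y_0)\supseteq Y/Y_0$ is bounded by (c). In case (iii), $Y\subseteq t(F)$. By (c), some $s\in S$ sends $Y$ into a homomorphic image of $(K/W)^{\sigma(F)}$. Each nonzero submodule of this image contains $R/\m(P)$, so $sY=0$. \qed

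\bigskip
Chains of multiplicative sets were used to filter quotient fields by Hamsher \cite{ham}. Here the factors need not be countably generated, and a second induction is necessary.

\begin{lemma}\label{L:chain}
Let $C$ be finitely generated and let $\Sigma$ be a multiplicative set of elements regular on $C$. Assume that $(R_P)_\Sigma$ is countably generated over $R_P$ for each Cohen prime $P$ of valuation type in the support of $C$. Then $C_\Sigma/C$ is filtered.
\end{lemma}
\textbf{Proof.} For $f\in\Sigma$, the module $C/fC$ is finitely presented by Lemma~\ref{L:E}(3). Let $\Lambda(f)$ be the set of Cohen primes $P$ in the support of $C$ such that $\sigma_P(C/fC)>0$ or $R/\m(P)$ embeds in $C/fC$. It is countable by Lemma~\ref{L:fin} and conditions (1) and (2). Since $C/fgC$ is an extension of $C/fC$ by $C/gC$, we have $\Lambda(fg)\subseteq\Lambda(f)\cup\Lambda(g)$.

For each Cohen prime $P$ in the support of $C$ choose a countable multiplicative subset $\Sigma(P)\subseteq\Sigma$ which meets $P$ if $\Sigma$ does. In the valuation type we also require that $(R_P)_{\Sigma(P)}=(R_P)_\Sigma$. Call a multiplicative subset $\Sigma'\subseteq\Sigma$ \textit{closed} if it contains $\Sigma(P)$ whenever $f\in\Sigma'$ and $P\in\Lambda(f)$. By the above, $\Sigma$ is the union of a continuous chain of closed subsets $\Sigma_\alpha$ such that $\Sigma_0=\{1\}$ and $\Sigma_{\alpha+1}$ is generated by $\Sigma_\alpha$ and countably many elements.

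Let $\Sigma'$ be closed, $s\in\Sigma$ and $F=C/sC$. We apply Lemma~\ref{L:tors} to the $\Sigma'$-torsion submodule $Y$ of $F$. We may assume that $F_P\ne0$. Then $s\in P$, and $s$ is nonzero in $R_P$, so $\rho_P(F)=0$.
\begin{itemize}
\item Suppose that there is $f\in\Sigma'\cap P$. In the noetherian type (ii) holds. In the valuation type $\sigma_P(C/fC)>0$, so $\Sigma(P)\subseteq\Sigma'$ and (i) holds.
\item Suppose that $\Sigma'\cap P=\emptyset$. If $R/\m(P)$ embeds in $Y$, it embeds in $(C_\Sigma/C)[f]\simeq C/fC$ for some $f\in\Sigma'$. Then $\Sigma(P)\subseteq\Sigma'$. This is impossible, since $s\in\Sigma\cap P$. So (iii) holds.
\end{itemize}
Hence $C'=F/Y$ is finitely presented, $\Sigma'$ is regular on $C'$, and $F_{\Sigma'}=C'_{\Sigma'}$. The first case also shows that $\Sigma'$ is disjoint from each Cohen prime of valuation type in the support of $C'$. So $(C',\Sigma')$ satisfies the hypothesis of the lemma.

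The module $C_{\Sigma_{\alpha+1}}/C_{\Sigma_\alpha}$ is the union of a sequence with factors of the form $(C/sC)_{\Sigma_\alpha}$. Consequently, if $C_\Sigma/C$ is not filtered, then $C'_{\Sigma'}/C'$ is not filtered for some pair $(C',\Sigma')$ as above. Repeating this, we get nonzero modules $C_0=C,C_1,\dots$ and elements $s_n$ such that $s_n$ is regular on $C_n$ and $C_{n+1}$ is a quotient of $C_n/s_nC_n$. The element $s_1$ lies in no Cohen prime of valuation type in the support of $C_1$. So the support of $C_2$ contains no such prime.

The annihilators of the $C_n$ increase strictly, so they lie in one Cohen prime $P$, which must be of noetherian type. But $s_n$ annihilates $(C_{n+1})_P$ and not $(C_n)_P$. This contradicts the ascending chain condition in $R_P$. \qed

\bigskip
An indecomposable injective module $E$, with $\q=E_{\#}$, will be called \textit{ordinary} if $R_\q$ is a field, or if $R_\q$ is noetherian and $\q$ is finitely generated.

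\begin{lemma}\label{L:inj}
Let $E$ be an indecomposable injective module which is not ordinary. Let $\m\supseteq E_{\#}$ be a maximal ideal and let $P$ be a Cohen prime with $E_P\ne0$.
\begin{enumerate}
\item $E_P$ is countably generated over $T$.
\item If $T$ is a non-noetherian valuation domain with quotient field $Q$, then $\dim_QE\otimes_RQ\leq1$.
\item If $P\not\subseteq\m$, then $T$ is such a domain and $T_{R\setminus\m}=Q$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} Suppose that $t(E)=0$. Then $E_{\#}\subseteq P$ and $E$ is an indecomposable injective $T$-module. In the noetherian type $E_{\#}=P$ by Corollary~\ref{C:chain}(1), so $E$ is artinian over $T$. In the valuation type $E$ is uniserial and countably generated over $T$, and $P\subseteq\m$ by Corollary~\ref{C:chain}(2). The assertions follow.

Suppose that $t(E)\ne0$, and let $B\subseteq E$ be finitely generated with $B_P\ne0$. For $0\ne a\in t(B)$ we have $B\approx B/Ra$, so $B$ is $P$-presented and \eqref{E:t} applies to it. As in Case 3 above, $t(B)$ is unbounded.

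We need a remark. Let $\m'$, $O$ and $L/W'$ be a maximal ideal, a domain and a module given by case $(\alpha)$ of Lemma~\ref{L:comp}. Let $(L/W')^n\to E$ be a map with bounded kernel, where $n\geq1$. Then $E=E(R/\m')$ and the kernel has finite length. The Matlis dual of the image is a cyclic $O$-module of finite colength in $W'^n$. So $n=1$.

If $\sigma(B)>0$, then $B$ has a finitely generated submodule whose localization is the module $U$ of \eqref{E:U}. So $K/W\ne0$. By the remark, $\sigma(B)=1$ and $\m=\m(P)$. If $T$ is not a non-noetherian valuation domain, then $\sigma(B)>0$ for all such $B$. In that case $P\subseteq\m$ and $E_P$ is uniform. In the noetherian type $E_P$ has a nonzero socle, so it is artinian. In the valuation type $E_P$ is fp-injective, because $R$ is coherent. So it is pure in its injective hull, which is uniserial. For $x\ne0$ in this hull there are then $r\in T$ and $y\in E_P$ with $rx=ry\ne0$, whence $Tx=Ty$ by \cite[Lemma 1.5]{cou}. Thus $E_P$ equals its hull, and (1) holds.

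It remains to treat a non-noetherian valuation domain $T$. Let $\p$ be the kernel of $R\to T$, so that $R_\p=Q$. If $\rho(B)>0$, then $t(R)$ is unbounded and Lemma~\ref{L:comp} applies to $X=T$. In case $(\alpha)$ the remark gives $\rho(B)=1$. In case $(\beta)$ the ring $R_{P'}$ is not a domain. We have just seen that $E_{P'}$ is then uniserial, and hence so is $E_\p$. This proves (2).

The $T$-module $E_P$ is divisible. Its torsion submodule is zero or uniform, so it is injective by the purity argument above. Thus $E_P$ is a direct sum of at most two indecomposable injective modules, and (1) holds. Finally, if $P\not\subseteq\m$, Corollary~\ref{C:chain}(2) shows that $\p$ is the only prime that can lie in $P\cap\m$. As $E_P$ is a nonzero module over $T_{R\setminus\m}$, we get (3). \qed

\bigskip
\textbf{Proof of Theorem~\ref{T:main}: sufficiency.} By Proposition~\ref{P:fil} we must filter $E(A)/A$ for $A$ finitely generated. By condition (1) and (E), we can replace $A$ by the direct sum of its projections in the indecomposable summands of $E(A)$. So we may assume that $E=E(A)$ is indecomposable. Put $\q=E_{\#}$.

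Suppose that $E$ is ordinary, and put $\Sigma=R\setminus\q$. Each element of $E$ is annihilated by a power of $\q$. Let $P\supseteq\q$ be a Cohen prime of valuation type. Then $R_\q$ is a field, since a finitely generated nonmaximal prime of $T$ is zero. So $T_\Sigma=R_\q$ is an indecomposable injective $T$-module, and it is countably generated. Hence Lemma~\ref{L:chain} applies to $A$ and to $R/\q$, and $A_\q/A$ is filtered. If $R_\q$ is a field, then $E=A_\q$. Otherwise $R/\q$ is finitely presented, so $\kappa(\q)=(R/\q)_\Sigma$ is filtered. As $E/A_\q$ is a transfinite extension of copies of $\kappa(\q)$, the module $E/A$ is filtered.

Suppose that $E$ is not ordinary. Choose a maximal ideal $\m\supseteq\q$ and put $\Sigma=R\setminus\m$. The fields $Q$ of Lemma~\ref{L:inj}(2) are localizations of $R$ at minimal primes, so there are finitely many of them. Hence there is a finitely generated $B$, with $A\subseteq B\subseteq E$, such that $(E/B)\otimes_RQ=0$ for all of them. The module $B/A$ is finitely presented, and $B_\Sigma/B$ is filtered by Lemmas~\ref{L:inj}(3) and~\ref{L:chain}.

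It remains to filter $N=E/B_\Sigma$. By Lemma~\ref{L:inj}(3), $N_P=0$ for each Cohen prime $P\not\subseteq\m$. Let $B'\supseteq B$ be a finitely generated submodule of $E$. We apply Lemma~\ref{L:tors} to $F=B'/B$: condition (i) holds if $P\not\subseteq\m$, and (iii) holds if $P\subseteq\m$. So $B'\cap B_\Sigma$ is finitely generated, and $N$ is locally coherent. By condition (2) and Lemma~\ref{L:inj}(1), there is a countably generated $X\subseteq N$ with $X_P=N_P$ for all Cohen primes $P$. Both $X$ and $N/X$ are filtered. \qed

\section{Consequences and examples}

\begin{corollary}\label{C:last}
Let $R$ be a commutative coherent ring satisfying {\rm (C)}.
\begin{enumerate}
\item For each non-finitely generated prime $\p$, the ring $R_\p$ is noetherian or an almost maximal valuation ring.
\item If $P$ is a Cohen prime and the integral closure of $R/P$ is a finite $R/P$-module, then $R_P$ is an almost maximal valuation ring.
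\item If $R$ has fewer than $2^{\aleph_0}$ elements, then $R$ is noetherian.
\end{enumerate}
\end{corollary}
\textbf{Proof.} (1) The prime $\p$ lies in a Cohen prime, and $R_\p$ satisfies (E). Apply Corollary~\ref{C:dich} and Lemma~\ref{L:val}.

(2) The object $K/(R/P)\approx K/W$ is zero or simple in $\A_P$. By Lemma~\ref{L:two}, $PT$ is principal or not finitely generated. Apply Lemma~\ref{L:val}.

(3) Suppose that there is a Cohen prime $P$. As a complete DVR has at least $2^{\aleph_0}$ elements, $P$ is maximal. Since $P$ is not $P$-finite, (c) shows that it is of valuation type. Take a strictly increasing sequence of nonzero ideals $a_nT$, and write $a_n=d_na_{n+1}$. The elements $b_n=d_0\cdots d_{n-1}$ generate a strictly decreasing sequence of ideals containing $a_0$. By almost maximality, for each $\varepsilon\in\{0,1\}^{\mathbb N}$ the congruences $y\equiv\sum_{i<n}\varepsilon_ib_i\pmod{b_nT}$ have a common solution. These solutions are distinct, a contradiction. \qed

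\bigskip
The finiteness hypothesis in (2) cannot be omitted. The construction below uses the preimage of a module under a derivation, a method due to Ferrand and Raynaud \cite{fer} and developed by Olberding \cite{olb}.

\begin{theorem}\label{T:ex}
For each $d\geq1$ there is a coherent domain $R$ satisfying {\rm (C)} which has exactly one non-finitely generated prime $P$, and such that $R_P$ is a regular local ring of dimension $d$.
\end{theorem}
\textbf{Proof.} Let $W=\mathbb Q[[x]]$, let $K$ be its quotient field, and put
\[A=W[z_1,\dots,z_d],\qquad\p=\textstyle\sum_iAz_i,\qquad G=A^d/A(z_1,\dots,z_d).\]
The element $x$ is regular on $G$, and $A_x=K[z_1,\dots,z_d]$. The uncountable ring $W$ contains infinitely many elements algebraically independent over $\mathbb Q(x)$. So there is a $\mathbb Q(x)$-linear derivation $K\to K^d$ which maps $W$ onto $(K/W)^d$. Applied to the coefficients, it gives a derivation $\delta:A_x\to G_x$ such that $\delta(A)+G=G_x$. Let
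\[R=\{a\in A\mid\delta(a)\in G\},\qquad P=\p\cap R.\]
Then $x\in R$ and $R_x=A_x$. So $R_P=A_\p$ is regular of dimension $d$.

Embed $R$ in the noetherian trivial extension $B=A\ltimes G$ by $a\mapsto(a,\delta(a))$. We have $R\cap xB=xR$, and $B=R+xB$ because $\delta(A)+G=G_x$. Hence $R/x^nR\simeq B/x^nB$ is noetherian for all $n$, and $R_x/R\simeq B_x/B$.

Write $\Gamma(M)$ for the $x$-power torsion of $M$. For a finitely presented $R$-module $C$ we have $\Gamma(C)=\Tor_1^R(C,B_x/B)$. This gives an exact sequence
\[\Tor_1^R(C,B)\to\Tor_1^R(C,B_x)\to\Gamma(C)\to\Gamma(C\otimes_RB).\]
As $B_x/G_x\simeq R_x$, the second term is $\Tor_1^{A_x}(C_x,G_x)=C_x[\p]\simeq K^\sigma$, where $\sigma$ is the dimension of the socle of $C_P$. The ring $B$ acts on it through $W$. The first term is a finitely generated $B$-module, and the first map is its localization at $x$. So the image of this map is a $W$-lattice in $K^\sigma$. The last term is finitely generated over some $B/x^nB$. Therefore:
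\begin{quote}
$(**)$ $\Gamma(C)$ contains $(K/W)^\sigma$, and the quotient is noetherian and annihilated by a power of $x$.
\end{quote}

Let $Y\subseteq R^n$ be such that $x$ is regular on $R^n/Y$ and $(R^n/Y)_x[\p]=0$. We claim that $Y$ is finitely generated. Since $Y/xY$ embeds in $(R/xR)^n$, there is a finitely generated $Y_0\subseteq Y$ with $Y=Y_0+xY$ and $(Y_0)_x=Y_x$. Then $Y/Y_0=\Gamma(R^n/Y_0)$ is divisible by $x$, and by $(**)$ it is annihilated by a power of $x$. So $Y=Y_0$.

The claim applies to the module of relations of a finitely generated ideal, so $R$ is coherent. It also applies to each prime other than $P$ which does not contain $x$. The primes containing $x$ are finitely generated because $R/xR$ is noetherian. But $P$ is not, by $(**)$, since $\Gamma(R/P)=0$. Thus $P$ is the only Cohen prime.

We check the conditions of Theorem~\ref{T:main}. The noetherian domain $R/P$ lies in $W$ and has quotient field $K$. By (S) and the Mori--Nagata theorem its integral closure is $W$. The module $t_P(C)/\Gamma(C)$ lies in the noetherian $R_x$-module $C_x$, so it is bounded, and (c) follows from $(**)$. Finally, a finitely generated module $M$ is a quotient of a finitely presented module $C$ with $C_x=M_x$. Then $\Gamma(M)$ is a quotient of $\Gamma(C)$, so it is an extension of a noetherian module by an artinian one. Moreover $M/\Gamma(M)$ embeds in $M_x$. Hence $M$ has finite Goldie dimension. The remaining conditions hold trivially, and $R$ satisfies (C). \qed

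\end{document}
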